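\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Heis}{\mathcal{H}}

\begin{document}

\title{Co-rank one 3-manifold groups by surgery on commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Leininger and Reid that there are
closed hyperbolic 3-manifolds with first Betti number 5 and co-rank 1, and
3-manifolds with toroidal boundary, first Betti number 4 and co-rank 1.
One Dehn surgery construction produces hyperbolic examples of both kinds, and
their co-rank is read off from $2\times2$ determinants modulo the surgery
coefficient.
\end{abstract}

\maketitle

\section{Introduction}

For a compact connected manifold $M$, write $c_1(M)$ for the largest $k$ such
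that $\pi_1(M)$ has a free quotient of rank $k$. This is the \emph{co-rank}, or
\emph{cut number}, of $M$. It never exceeds the first Betti number $b_1(M)$,
and it is positive whenever $b_1(M)$ is. Work on quantum invariants led Kerler,
Przytycki and Sikora to ask whether 3-manifolds also satisfy
$c_1(M)\geq b_1(M)/3$. Leininger and Reid \cite[Theorem 1.2]{LR} answered this
in the negative.

\begin{theorem}[Leininger--Reid]\label{main}
\leavevmode
\begin{enumerate}
\item Some closed hyperbolic $3$-manifolds $M$ have $b_1(M)=5$ and $c_1(M)=1$.
\item Some compact $3$-manifolds $M$ with toroidal boundary have $b_1(M)=4$
and $c_1(M)=1$.
\end{enumerate}
\end{theorem}

Their proof of (1) uses the Rohlin invariant and the Birman--Craggs
homomorphisms, following Johannson and Johnson, to find a surface automorphism
that extends over no handlebody. For (2) they sketch a case analysis of an
equation in a free group. This note obtains both parts from the following
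statement.

\begin{theorem}\label{general}
Let $N$ be a compact, connected, oriented $3$-manifold whose boundary is a
possibly empty union of tori, with $b_1(N)\geq2$. There is a link in $N$ such
that, for all large integers $p$, the result $M_p$ of $p$-surgery on every
component is hyperbolic and satisfies $b_1(M_p)=b_1(N)$ and $c_1(M_p)=1$.
\end{theorem}

The link represents the commutators of a homology basis. Surgery makes each of
these commutators a $p$-th power in any Heisenberg quotient, whereas the
commutator of a generating pair of the Heisenberg group is not a proper power.
Two standard theorems, of Myers and of Thurston, are used to make $M_p$
hyperbolic. The computation of $b_1$ and $c_1$ uses neither.

\begin{rem}
The closest earlier work is that of Harvey \cite{Ha}, who found closed
hyperbolic examples with $c_1=1$ and any $b_1\geq1$. The link of commutators is
her idea. She performs $(-1)$-surgery on such a link in a connected sum of
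copies of $S^1\times S^2$, and shows by a calculation with Alexander modules
and Jacobi relations that every infinite cyclic cover has first homology of
rank zero over $\Z[t^{\pm1}]$. She then transfers this property to a hyperbolic
manifold using theorems of Ruberman and Stallings. Sikora \cite{Si} bounded the
co-rank by cup products, identified this bound with the one coming from
two-step nilpotent quotients, and used rational cohomology rings to obtain
$c_1\leq2$ with any $b_1$.

Our contribution is to replace Harvey's coefficient $-1$ by $p$. The resulting
torsion makes Sikora's obstruction sufficient, so no module calculation is
needed. Surgery on links of Borromean type is a known way to prescribe cup
products modulo $p$ (see \cite{Hi,Tu}), and long surgery on a knot supplied by
Myers is a known way to reach a hyperbolic manifold (see \cite{BW,CM}). We do
not recover the additional features of the closed examples in \cite{LR}, which
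fiber over the circle and have torsion-free homology.
\end{rem}

Section 2 collects the background. Section 3 computes $b_1$ and $c_1$ for the
surgered manifolds, and Section 4 deduces the two theorems above. The link
itself is constructed in Section 5.

\section{Background and notation}

\subsection{Notation}

Homology has integer coefficients, and $[g,h]=ghg^{-1}h^{-1}$. Knots and links
lie in the interior of the ambient manifold. A compact 3-manifold is
\emph{hyperbolic} if its interior carries a complete hyperbolic metric of
finite volume.

\subsection{The Heisenberg group}

Let $\Heis$ be the set $\Z^3$ with the product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
The map $g=(a,b,c)\mapsto\bar g=(a,b)$ is a homomorphism onto $\Z^2$. Its
kernel is generated by the central element $z=(0,0,1)$, which has infinite
order. Comparing $gh$ with $hg$ gives
\begin{equation}\label{det}
[g,h]=z^{\det(\bar g,\bar h)}.
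\end{equation}
In particular $(1,0,0)$ and $(0,1,0)$ generate $\Heis$, so every free group of
rank at least $2$ maps onto $\Heis$.

\subsection{Hyperbolic manifolds}

These are the two results we quote.

\begin{theorem}[Myers]\label{myers}
Let $Y$ be a compact, connected, orientable $3$-manifold whose boundary is a
possibly empty union of tori. Every knot in $Y$ is homotopic in $Y$ to a knot
with hyperbolic exterior.
\end{theorem}

More precisely, \cite[Theorem 1.1]{My} gives an exterior that is Haken and
boundary-irreducible and has no essential annuli or tori. Such an exterior is
hyperbolic by Thurston's hyperbolization theorem \cite{Th2}.

\begin{theorem}[{Thurston \cite[Theorem 5.8.2]{Th1}; see also \cite{PP}}]
\label{filling}
Let $X$ be a compact orientable hyperbolic $3$-manifold. One can exclude
finitely many slopes on each torus of $\partial X$ so that Dehn filling any
collection of these tori along slopes not excluded gives a hyperbolic manifold.
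\end{theorem}

\section{Surgery on commutator links}

Let $N$ be as in Theorem \ref{general}, and put $n=b_1(N)$ and
$r=\binom{n}{2}$. Fix $x_1,\dots,x_n\in\pi_1(N)$ representing a basis of
$H_1(N)/\mathrm{torsion}$. A \emph{commutator link} in $N$ is an oriented link
with components $K_{ij}$, $1\leq i<j\leq n$, such that
\begin{enumerate}
\item[(a)] $K_{ij}$ is freely homotopic in $N$ to $[x_i,x_j]$;
\item[(b)] $K_{ij}$ bounds a Seifert surface $S_{ij}\subset N$ whose algebraic
intersection number with each other component is zero.
\end{enumerate}
Thus (b) says that the pairwise linking numbers vanish. The following is proved
in Section 5.

\begin{theorem}\label{exists}
The manifold $N$ contains a commutator link with hyperbolic exterior.
\end{theorem}

For the rest of this section take any commutator link, hyperbolic or not, and
let $X$ be its exterior. Let $\mu_{ij}$ be the meridian of $K_{ij}$ and
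$\lambda_{ij}$ the longitude cut out by $S_{ij}$. We join the two to the base
point by a common path. For an integer $p\geq2$, let $M_p$ be obtained by
filling $X$ along all the slopes $\mu_{ij}^p\lambda_{ij}$. Note that $M_p$ is
oriented and $\partial M_p=\partial N$.

Recall that $\pi_1(X)\to\pi_1(N)$ is onto, with kernel normally generated by
the meridians. Hence $H_1(X)\to H_1(N)$ is onto, with kernel generated by the
meridians.

\begin{lemma}\label{homology}
In $H_1(X)$ the meridians are linearly independent and the longitudes are zero.
Moreover $H_1(M_p)\cong H_1(N)\oplus(\Z/p\Z)^r$.
\end{lemma}

\begin{proof}
Intersection with the surfaces $S_{ij}\cap X$ defines a homomorphism
$H_1(X)\to\Z^r$ that carries the meridians to the standard basis. So
$H_1(X)\cong H_1(N)\oplus\Z^r$, with the meridians a basis of the second
summand. The surface $S_{ij}\cap X$ is a homology from $\lambda_{ij}$ to a
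combination of meridians, whose coefficients vanish by (b). The fillings
therefore add exactly the relations $p\mu_{ij}=0$.
\end{proof}

\begin{theorem}\label{corank}
For every $p\geq2$, there is no epimorphism $\pi_1(M_p)\to\Heis$. Consequently
$b_1(M_p)=n$ and $c_1(M_p)=1$.
\end{theorem}

\begin{proof}
Such an epimorphism gives an epimorphism $\phi\colon\pi_1(X)\to\Heis$ with
$\phi(\mu_{ij}^p\lambda_{ij})=1$ for all $i<j$. Let
$\bar\phi\colon\pi_1(X)\to\Z^2$ be its projection. Since $\lambda_{ij}$ is
null-homologous and $\Z^2$ is torsion-free, $\bar\phi(\mu_{ij})=0$. Thus there
are integers $m_{ij}$ with
\begin{equation}\label{power}
\phi(\mu_{ij})=z^{m_{ij}},\qquad \phi(\lambda_{ij})=z^{-pm_{ij}}.
\end{equation}
It also follows that $\bar\phi$ factors through $H_1(N)/\mathrm{torsion}$. So
if $y_i\in\pi_1(X)$ is a lift of $x_i$, the vectors $v_i=\bar\phi(y_i)$
generate $\Z^2$.

Fix $i<j$. By (a), we can write
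\[
\lambda_{ij}=g\,[y_i,y_j]\,g^{-1}\,w,
\]
where $g\in\pi_1(X)$ and $w$ is a product of conjugates of meridians and their
inverses. By Lemma \ref{homology}, $w$ is null-homologous in $X$, and so each
meridian has total exponent zero in this product. The meridians have central
images, whence $\phi(w)=1$. Now \eqref{det} gives
$\phi(\lambda_{ij})=z^{\det(v_i,v_j)}$, and comparison with \eqref{power} shows
that
\[
\det(v_i,v_j)\equiv0\pmod p\qquad\text{for all } i<j.
\]
As the $v_i$ generate $\Z^2$, bilinearity implies that $p$ divides
$\det\bigl((1,0),(0,1)\bigr)=1$. This is absurd.

Hence $\pi_1(M_p)$ has no free quotient of rank at least $2$. By Lemma
\ref{homology}, $b_1(M_p)=n>0$, and so $c_1(M_p)=1$.
\end{proof}

\section{Examples: Closed and bounded 3-manifolds}

\begin{proof}[Proof of Theorem \ref{general}]
Take the link of Theorem \ref{exists}. The slopes $\mu_{ij}^p\lambda_{ij}$ are
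distinct for distinct $p$, so Theorem \ref{filling} shows that $M_p$ is
hyperbolic for all large $p$. Theorem \ref{corank} gives the values of $b_1$
and $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general}. For (1), let $N$ be the connected sum of five
copies of $S^1\times S^2$. For (2), let $N$ be the exterior of the
four-component unlink in $S^3$.
\end{proof}

In both cases the examples are orientable and hyperbolic. There are infinitely
many of them, because $H_1(M_p)$ determines $p$. More generally, for $n\geq2$
and $0\leq k\leq n$, the connected sum of $k$ solid tori and $n-k$ copies of
$S^1\times S^2$ leads to infinitely many hyperbolic manifolds with $k$ cusps,
$b_1=n$ and $c_1=1$.

\section{The proof of Theorem \ref{exists}}

We first build a commutator link. For each $i<j$, embed in the interior of $N$
a wedge of two circles which, once joined to the base point, represent $x_i$
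and $x_j$. By general position these $r$ graphs can be taken pairwise disjoint.
Thicken each to a surface as follows. Arrange the four half-edges at the vertex
to lie in a small disk, alternating between the two circles. Then run a thin
band along each circle, adding a half twist if this is needed for
orientability. We obtain pairwise disjoint one-holed tori $S_{ij}$. With a
suitable orientation, $K_{ij}=\partial S_{ij}$ is freely homotopic to
$[x_i,x_j]$. So (a) holds, and (b) holds because the surfaces are disjoint.

To make the link hyperbolic we move a single component. Let $Y$ be the exterior
in $N$ of the components other than $K_{12}$, formed with neighborhoods small
enough to miss $S_{12}$. By Theorem \ref{myers}, $K_{12}$ is homotopic in $Y$
to a knot $K'_{12}$ whose exterior in $Y$ is hyperbolic. Replace $K_{12}$ by
$K'_{12}$. The new link has hyperbolic exterior in $N$ and still satisfies (a).

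Since $K_{12}$ bounds $S_{12}\subset Y$, the knot $K'_{12}$ is null-homologous
in $Y$. It therefore bounds a Seifert surface in $Y$, and this surface misses
the other components. For the same reason, $K'_{12}$ has algebraic intersection
number zero with each of the properly embedded surfaces $S_{ij}\cap Y$,
$(i,j)\neq(1,2)$. Thus (b) still holds. \qed

\begin{rem}
Part (2) of Theorem \ref{main} does not ask for a hyperbolic manifold. It
already follows from the first paragraph of this section and Theorem
\ref{corank} with $p=2$, without either of the quoted theorems.
\end{rem}

\end{document}
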